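\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\tsys}{\mathcal{T}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Sem}{\mathrm{Sem}}
\newcommand{\Add}{\mathit{Add}}
\newcommand{\Mul}{\mathit{Mul}}
\newcommand{\F}{\mathop{\mathbf{F}\vphantom{a}}\nolimits}
\newcommand{\G}{\mathop{\mathbf{G}\vphantom{a}}\nolimits}
\newcommand{\X}{\mathop{\mathbf{X}\vphantom{a}}\nolimits}
\newcommand{\U}{\mathbin{\mathbf{U}}}

\title{A Short Proof that HyperLTL Satisfiability is $\Sigma^1_1$-complete\\ and HyperCTL* Satisfiability is $\Sigma^2_1$-complete}
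\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
HyperLTL and HyperCTL* are temporal logics whose formulas compare executions of a system. Fortin, Kuijer, Totzke, and Zimmermann proved that their satisfiability problems are $\Sigma^1_1$-complete and $\Sigma^2_1$-complete, respectively.

We give a short, self-contained proof of both results. The two lower bounds come from a single translation, in which a tuple belongs to a relation if some trace of the model displays it. No tiling problem is involved, and the whole gap between $\Sigma^1_1$ and $\Sigma^2_1$ is bridged by one fixed CTL formula. The two upper bounds come from a single L\"owenheim--Skolem argument that needs neither ordinals nor games.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Whether a system leaks a secret cannot be told from one of its executions: one has to compare it with others. Requirements of this kind are called \emph{hyperproperties}~\cite{CS10}. The logics HyperLTL and HyperCTL*~\cite{CFKMRS14} specify them by giving names to executions. For instance,
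\[
\forall \pi.\ \exists \pi'.\ \G\big(\neg s_{\pi'} \wedge (o_\pi \leftrightarrow o_{\pi'})\big)
\]
says that whatever is observed on the output~$o$ could also have been observed without the secret event~$s$. In HyperLTL, all quantifiers come first and range over a set of traces. In HyperCTL*, they may occur below temporal operators and range over the paths of a transition system.

Model checking of finite systems is decidable for both logics~\cite{CFKMRS14,FRS15}, but satisfiability is not~\cite{CFKMRS14,FH16}. Its exact degree was found by Fortin, Kuijer, Totzke, and Zimmermann~\cite{FKTZ21,FKTZ25}: the problem is $\Sigma^1_1$-complete for HyperLTL and $\Sigma^2_1$-complete for HyperCTL*.

Their proof treats the four bounds separately. For HyperLTL, hardness rests on Harel's theorem on recurring tilings~\cite{Harel85}, and membership on the countable model theorem of Finkbeiner and Zimmermann~\cite{FZ17}. For HyperCTL*, membership uses a transfinite iteration of Skolem functions, followed by a model checking game. Hardness uses three constructions: a sentence forcing a separate path for every subset of~$\nats$, a consistent marking of these paths, and a list of temporal axioms for addition and multiplication. Later, Beutner et al.~\cite{BCFHK22} proved $\Sigma^1_1$-hardness for restricted formulas, starting from recurring computations of counter machines. The $\Sigma^2_1$ lower bound of Regaud and Zimmermann for HyperQPTL~\cite{RZ24} retains the consistent marking and the temporal axioms for arithmetic.

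\subparagraph*{Our Contributions.}
We prove both completeness theorems from the definitions of the logics and of the two classes. The only outside facts we use are prenex normal forms and the usual coding of syntax and sequences in arithmetic.

The main simplification is in the lower bounds. Rather than attaching to each set a bit that records whether it lies in a relation, we let the model \emph{list} the tuples of the relation, one per trace. A list may contain repetitions, and it need not mention the tuples outside the relation. So every set of traces encodes some relations, and there is no uniqueness or consistency to enforce. As relations of any arity are now available for free, addition and multiplication are just two more of them, fixed by their recursion equations in ordinary predicate logic.

All that is left to enforce is that the quantifiers have enough values to range over. If the model supplies every natural number, which HyperLTL can demand, we obtain $\Sigma^1_1$-hardness. If it supplies every set of natural numbers, which the CTL formula $\mathbf{AG}(\mathbf{EX}\,p \wedge \mathbf{EX}\,\neg p)$ demands, the same translation yields $\Sigma^2_1$-hardness. In particular, the latter already holds for conjunctions of a HyperLTL sentence with this one formula.

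For the upper bounds we keep the known plan, which is to shrink a model and then describe it in arithmetic, but carry it out uniformly. We close a model under witnesses for subformulas and bound the size of the closure by counting terms. We then guess the satisfaction relation along with the model.

Several ingredients are borrowed. From Fortin et al.\ we take the encoding of numbers as singleton sets, the translation of quantifiers and of $x \in Y$, the formula that generates all singletons, and the use of binary branching to generate all sets. Testing membership by asking for a matching trace is a device from second-order HyperLTL~\cite{FRZ26}. Mascle and Zimmermann~\cite{MZ20} pack tuples of traces into one trace, and Mittal~\cite{Mittal26} translates certain first-order sentences into HyperLTL. The two bounds on model size are due to~\cite{FZ17} and~\cite{FKTZ21}. We reprove them by the method of Tarski and Vaught~\cite{TV57} and a standard count of infinitary terms. The results of~\cite{FKTZ21} on quantifier alternation and on the optimality of the size bound are separate from the completeness theorems, and we do not revisit them.

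\section{Preliminaries}
\label{sec:prelim}

Let $\AP$ be a finite set of propositions. A \emph{trace} is an infinite sequence $t(0)t(1)\cdots$ of labels $t(n) \subseteq \AP$. A \emph{transition system} $\tsys = (V,E,v_I,\lambda)$ is a directed graph of any size with an initial vertex~$v_I$ and a labelling $\lambda\colon V \to 2^{\AP}$. Paths are infinite. We write $\Tr(\tsys)$ for the set of label sequences of the paths that start in~$v_I$, and $\cont$ for the cardinality of $2^\nats$.

\subparagraph*{HyperLTL and HyperCTL*.}
Formulas are generated by
\[
\phi ::= a_\pi \mid \neg\phi \mid \phi\vee\phi \mid \X\phi \mid \phi\U\phi \mid \exists\pi.\ \phi ,
\]
where $a \in \AP$ and $\pi$ is a variable. The other connectives, $\forall$, $\F$ (eventually), and $\G$ (always) are the usual abbreviations. A \emph{sentence} has no free variables. It belongs to HyperCTL* if every temporal operator is in the scope of a quantifier, and to HyperLTL if it is in prenex normal form. HyperLTL is interpreted over sets of traces, and HyperCTL* over transition systems.

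We give both semantics at once. Let $M$ be a set of traces or a transition system. Its \emph{runs} are the suffixes of its traces, or its paths, respectively. An \emph{assignment}~$\Pi$ is a finite list of pairs of a variable and a run, and $\Pi(\pi)$ is the last run paired with~$\pi$. The assignment $\Pi[\pi\to\rho]$ is obtained by appending $(\pi,\rho)$, and $\Pi[j,\infty)$ by deleting the first $j$ positions of every run. Quantifiers range over a set $D_M(\Pi)$. For a set of traces, $D_M(\Pi) = M$. For a transition system, $D_M(\Pi)$ consists of the paths that start in the same vertex as the last run of~$\Pi$, or in $v_I$ if $\Pi$ is the empty list~$\Pi_\emptyset$. Then
\begin{enumerate}
\item[(S1)] $(M,\Pi)\models a_\pi$ iff $a$ is in the first label of $\Pi(\pi)$,
\item[(S2)] $(M,\Pi)\models \neg\psi$ iff $(M,\Pi)\not\models\psi$,
\item[(S3)] $(M,\Pi)\models \psi\vee\psi'$ iff $(M,\Pi)\models\psi$ or $(M,\Pi)\models\psi'$,
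\item[(S4)] $(M,\Pi)\models \X\psi$ iff $(M,\Pi[1,\infty))\models\psi$,
\item[(S5)] $(M,\Pi)\models \psi\U\psi'$ iff there is a $j$ with $(M,\Pi[j,\infty))\models\psi'$ and $(M,\Pi[i,\infty))\models\psi$ for all $i<j$,
\item[(S6)] $(M,\Pi)\models \exists\pi.\ \psi$ iff $(M,\Pi[\pi\to\rho])\models\psi$ for some $\rho\in D_M(\Pi)$.
\end{enumerate}
If $(M,\Pi_\emptyset)\models\phi$, then $M$ is a \emph{model} of the sentence~$\phi$, written $M\models\phi$, and $\phi$ is \emph{satisfiable}.

Call a sentence \emph{flat} if no quantifier is in the scope of a temporal operator. Over nonempty sets of traces, the usual prenexing rules turn a flat sentence into an equivalent HyperLTL sentence. Over a transition system, the quantifiers of a flat sentence are evaluated before any position is deleted, so they all range over the paths from~$v_I$. Hence
\begin{equation}\label{eq:flat}
\tsys\models\phi \quad\text{iff}\quad \Tr(\tsys)\models\phi \qquad\text{for flat $\phi$.}
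\end{equation}

\subparagraph*{Complexity Classes.}
Objects of type $0$, $1$, and $2$ are natural numbers, sets of natural numbers, and sets of such sets. Arithmetic has the signature $(0,1,+,\cdot,<,\in)$. Consider a set
\begin{equation}\label{eq:class}
N=\{n\in\nats \mid \exists R_1\cdots\exists R_m.\ \psi(n,R_1,\dots,R_m)\}.
\end{equation}
It is in $\Sigma^1_1$ if the $R_i$ have type~$1$ and $\psi$ quantifies only over type~$0$. It is in $\Sigma^2_1$ if the $R_i$ have type~$2$ and $\psi$ quantifies only over types $0$ and~$1$. By pairing, relations and functions may be used in place of sets, see~\cite{Rogers87}. Formulas and propositions are identified with their codes in~$\nats$, and hardness refers to computable many-one reductions.

\section{HyperLTL satisfiability is $\Sigma^1_1$-complete}
\label{sec:ltl}

This section proves the first of the two theorems. We state the lemmas in enough generality for Section~\ref{sec:ctl} to reuse them.

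\begin{theorem}[\cite{FKTZ21}]\label{thm:ltl}
HyperLTL satisfiability is $\Sigma^1_1$-complete.
\end{theorem}

\subparagraph*{Upper bound.}
The size of models is controlled by the following count.

\begin{lemma}\label{lem:closure}
Let $\mathcal F$ be a countable set of operations on a set~$P$, each with at most countably many arguments. Then some $W\subseteq P$ of size at most~$\cont$ is closed under~$\mathcal F$. If each operation has finitely many arguments, then $W$ can be taken countable.
\end{lemma}

\begin{proof}
Number the argument places of each operation by natural numbers. Define terms inductively: an operation of $\mathcal F$ with a term in each argument place is a term (so constants are terms). Every term has a value in~$P$, and the set $W$ of these values is closed under~$\mathcal F$. A term is determined by its syntax tree, which is a partial map from the countable set~$\nats^*$ to~$\mathcal F$. So there are at most $\cont$ terms. If all arities are finite, then all terms are finite, and there are only countably many.
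\end{proof}

\begin{proposition}\label{prop:small}
A satisfiable HyperLTL sentence has a countable model. A satisfiable HyperCTL* sentence has a model with at most $\cont$ vertices.
\end{proposition}

\begin{proof}
Let $M\models\phi$. The \emph{points} of $M$ are its traces in the first case and its vertices in the second. We may assume that $M$ has a point~$w_0$, and in the second case we take $w_0=v_I$.

Let $\chi=\exists\pi.\ \psi$ be an occurrence of a subformula of~$\phi$, in the scope of $k$ quantifiers. For each assignment $\Pi$ to these $k$ variables with $(M,\Pi)\models\chi$, choose a witness $\rho_{\chi,\Pi}\in D_M(\Pi)$ as in~(S6). These choices yield operations on points.
\begin{itemize}
\item For HyperLTL, we only consider assignments $\Pi$ of $k$ traces of~$M$, that is, of $k$ points. The operation $f_\chi$ maps these points to $\rho_{\chi,\Pi}$.
\item For HyperCTL*, $\Pi$ is a family of points indexed by $\{1,\dots,k\}\times\nats$. For each $n\in\nats$, the operation $f_{\chi,n}$ maps this family to $\rho_{\chi,\Pi}(n)$.
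\end{itemize}
On all other arguments, the operations return~$w_0$. Lemma~\ref{lem:closure} provides a set $W$ of the required size that is closed under them and under the constant~$w_0$. Let $M'$ be the set~$W$, or the subsystem induced by~$W$, respectively.

We show by induction that each subformula occurrence has the same truth value in $M$ and in~$M'$, for every assignment $\Pi$ of traces in~$W$ (respectively, paths within~$W$) to the variables quantified above it. This is clear for quantifier-free formulas and for Boolean connectives. A temporal operator above a quantifier occurs only in HyperCTL*, where the induction hypothesis applies because suffixes of paths within $W$ stay within~$W$. Finally, let $\chi=\exists\pi.\ \psi$. As $D_{M'}(\Pi)\subseteq D_M(\Pi)$, a witness in $M'$ is a witness in~$M$ by the induction hypothesis. Conversely, if $(M,\Pi)\models\chi$, then $\rho_{\chi,\Pi}\in D_{M'}(\Pi)$ because $W$ is closed, and it is a witness in $M'$ by the induction hypothesis. Thus $M'\models\phi$.
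\end{proof}

\begin{proposition}\label{prop:ltl-in}
HyperLTL satisfiability is in $\Sigma^1_1$.
\end{proposition}

\begin{proof}
A countable set $M=\{t_i\mid i\in I\}$ of traces is described by $I\subseteq\nats$ and the relation $L=\{(i,j,a)\mid a\in t_i(j)\}$. Conversely, any $I$ and $L$ describe such a set if we ignore the propositions outside~$\AP$. Name the suffix of $t_i$ from position $j$ by the pair $(i,j)$. Assignments then have numbers as codes, and $\Pi(\pi)$, $\Pi[\pi\to\rho]$, and $\Pi[j,\infty)$ are computable on codes. The first label of the run $(i,j)$ is read from~$L$, and $D_M(\Pi)$ is named by the pairs $(i,0)$ with $i\in I$.

Let $S$ be a further relation on numbers. Replace $(M,\Pi)\models\psi$ by $S(\psi,\Pi)$ throughout (S1)--(S6), and require these six equivalences for all formulas and all codes of assignments covering their free variables. By the previous paragraph, this is a single arithmetic formula $\Sem(I,L,S)$ with only type~$0$ quantifiers. The satisfaction relation of $M$ fulfils it, and by induction on formulas, any $S$ that fulfils it agrees with the satisfaction relation. By Proposition~\ref{prop:small}, $\phi$ is therefore satisfiable iff
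\[
\exists I\,\exists L\,\exists S.\ \Sem(I,L,S)\wedge S(\phi,\Pi_\emptyset). \qedhere
\]
\end{proof}

\subparagraph*{Lower bound.}
We first remove addition and multiplication from~\eqref{eq:class}. A \emph{relational formula} has number variables $x,y,\dots$, set variables $Y,\dots$, and relation symbols of arity at most three. It is built with $\neg$, $\vee$, and quantifiers over numbers and sets from the atoms
\[
x=0,\qquad y=x+1,\qquad x=y,\qquad x\in Y,\qquad R(u_1,\dots,u_k),
\]
where the $u_i$ are variables of either sort. We identify each number $n$ with the set $\{n\}$, so number variables range over the singletons and set variables over all of~$2^\nats$. An \emph{interpretation} gives each $k$-ary symbol a $k$-ary relation on~$2^\nats$. A relational sentence is \emph{solvable} if it is true under some interpretation.

\begin{lemma}\label{lem:normal}
For every $N\in\Sigma^2_1$ there is a computable sequence of relational sentences $\theta_n$ such that $n\in N$ iff $\theta_n$ is solvable. For $N\in\Sigma^1_1$, there is such a sequence without set variables.
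\end{lemma}

\begin{proof}
Take $\psi$ from~\eqref{eq:class}, substitute the numeral for~$n$, and read each $R_i$ as a unary relation symbol. (For $\Sigma^1_1$, it is applied only to numbers.) Express $s<s'$ as $\exists z.\ s+z+1=s'$ and equality at higher types by extensionality, and name all subterms by quantified number variables. The only atoms that are still not allowed are $x+y=z$ and $x\cdot y=z$. Replace them by $\Add(x,y,z)$ and $\Mul(x,y,z)$ for two new symbols, and add as conjuncts the universal closures of
\begin{align*}
\Add(x,y,z) &\leftrightarrow (y=0\wedge z=x)\vee\exists y'\,\exists z'.\ \big(y=y'+1\wedge\Add(x,y',z')\wedge z=z'+1\big),\\
\Mul(x,y,z) &\leftrightarrow (y=0\wedge z=0)\vee\exists y'\,\exists z'.\ \big(y=y'+1\wedge\Mul(x,y',z')\wedge\Add(z',x,z)\big).
\end{align*}
By induction on~$y$, these hold exactly if $\Add$ and $\Mul$, restricted to numbers, are the graphs of addition and multiplication.
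\end{proof}

Now fix a relational sentence~$\theta$. Let $\AP$ consist of $p,q^1,q^2,q^3$ and the relation symbols of~$\theta$. On a trace~$t$, a proposition~$a$ displays the set
\[
[a]_t=\{n\in\nats\mid a\in t(n+1)\}.
\]
We skip position~$0$ because in Section~\ref{sec:ctl} all traces share their first label. An \emph{arbitrary} set~$T$ of traces determines a domain and, for each $k$-ary symbol~$R$, a relation:
\[
\Dom(T)=\{[p]_t\mid t\in T\},\qquad
R^T=\{([q^1]_t,\dots,[q^k]_t)\mid t\in T \text{ and } [R]_t=\nats\}.
\]
The translation~$h$ uses the variables of~$\theta$ as trace variables, commutes with $\neg$ and~$\vee$, and is otherwise given by the following, where $\pi$ is fresh.
\begin{align*}
h(x=0) &= \X p_x\\
h(y=x+1) &= \X\F(p_x\wedge\X p_y)\\
h(x=u)=h(x\in u) &= \X\F(p_x\wedge p_u)\\
h(R(u_1,\dots,u_k)) &= \exists\pi.\ \X\G\Big(R_\pi\wedge\bigwedge\nolimits_{i=1}^k(q^i_\pi\leftrightarrow p_{u_i})\Big)\\
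h(\exists Y.\ \eta) &= \exists Y.\ h(\eta)\\
h(\exists x.\ \eta) &= \exists x.\ \Big(\X\big(\neg p_x\U(p_x\wedge\X\G\neg p_x)\big)\wedge h(\eta)\Big)
\end{align*}
Note that $h(\theta)$ is flat.

\begin{lemma}\label{lem:translation}
Suppose that $\Dom(T)$ contains all singletons and, if $\theta$ has set variables, all subsets of~$\nats$. Then $T\models h(\theta)$ iff $\theta$ is true under the interpretation $R\mapsto R^T$.
\end{lemma}

\begin{proof}
Let $\Pi$ assign traces of~$T$ to the free variables of a subformula~$\eta$ of~$\theta$, such that $[p]_{\Pi(x)}$ is a singleton for each number variable~$x$. We show by induction that $(T,\Pi)\models h(\eta)$ iff $\eta$ is true when each variable~$u$ has the value $[p]_{\Pi(u)}$.

For the first three lines of the translation and for Boolean connectives, this is immediate. The fourth line says that some $t\in T$ has $[R]_t=\nats$ and $[q^i]_t=[p]_{\Pi(u_i)}$ for all~$i$, which is the definition of~$R^T$. In the last line, the first conjunct says that $p$ displays a singleton on the trace chosen for~$x$. So the translated quantifiers range over $\Dom(T)$ and over the singletons in $\Dom(T)$, respectively. By assumption, these are the intended ranges.
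\end{proof}

The sentence $\nu=h(\exists x.\ x=0)\wedge h(\forall x.\ \exists y.\ y=x+1)$ says that $\Dom(T)$ contains $\{0\}$, and contains $\{n+1\}$ whenever it contains $\{n\}$. Thus $T\models\nu$ iff $\Dom(T)$ contains all singletons. Let $\phi_\theta$ be a prenex form of $\nu\wedge h(\theta)$, preceded by a vacuous existential quantifier. This HyperLTL sentence is computable from~$\theta$. It is equivalent to $\nu\wedge h(\theta)$ on all sets of traces, as both fail on the empty set.

\begin{proposition}\label{prop:ltl-hard}
A relational sentence $\theta$ without set variables is solvable iff $\phi_\theta$ is satisfiable. Hence, HyperLTL satisfiability is $\Sigma^1_1$-hard.
\end{proposition}

\begin{proof}
If $T\models\phi_\theta$, then $\Dom(T)$ contains all singletons, so $\theta$ is solvable by Lemma~\ref{lem:translation}. Conversely, fix an interpretation that makes $\theta$ true. For each symbol~$R$ and each tuple $\bar A=(A_1,\dots,A_k)$ in its relation, define a trace by
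\begin{equation}\label{eq:tuple}
t_{R,\bar A}(0)=\emptyset,\qquad t_{R,\bar A}(n+1)=\{R\}\cup\{q^i\mid n\in A_i\}.
\end{equation}
Let $T$ consist of these traces and all traces that use only the proposition~$p$. Then $\Dom(T)=2^\nats$, and $R\mapsto R^T$ is the given interpretation. So $T\models\phi_\theta$ by Lemma~\ref{lem:translation}. Hardness follows with Lemma~\ref{lem:normal}.
\end{proof}

Propositions~\ref{prop:ltl-in} and~\ref{prop:ltl-hard} prove Theorem~\ref{thm:ltl}.

\section{HyperCTL* satisfiability is $\Sigma^2_1$-complete}
\label{sec:ctl}

Both bounds now move up by one type.

\begin{theorem}[\cite{FKTZ21}]\label{thm:ctl}
HyperCTL* satisfiability is $\Sigma^2_1$-complete.
\end{theorem}

\subparagraph*{Upper bound.}
Once more, we guess a small model together with its satisfaction relation.

\begin{proposition}\label{prop:ctl-in}
HyperCTL* satisfiability is in $\Sigma^2_1$.
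\end{proposition}

\begin{proof}
By Proposition~\ref{prop:small}, it suffices to consider systems $\tsys=(V,E,v_I,\lambda)$ with $V\subseteq2^\nats$. Then $v_I$ has type~$1$, and $V$, $E$, $\lambda$ have type~$2$. Code a sequence $\rho$ of vertices by $\{(n,m)\mid m\in\rho(n)\}$. Paths and assignments thus become objects of type~$1$, and a relation $S$ between formulas and assignments becomes an object of type~$2$.

The objects $\rho(n)$, $\Pi(\pi)$, $\Pi[\pi\to\rho]$, and $\Pi[j,\infty)$ are arithmetically definable from their arguments. Being a path means $\forall n.\ (\rho(n),\rho(n+1))\in E$, the first label of $\rho$ is $\lambda(\rho(0))$, and $\rho\in D_\tsys(\Pi)$ only adds a condition on~$\rho(0)$. So a single formula $\Sem'(V,E,v_I,\lambda,S)$ with quantifiers of types $0$ and~$1$ says that $(V,E,v_I,\lambda)$ is a transition system and that $S$ obeys (S1)--(S6). As in Proposition~\ref{prop:ltl-in}, this holds exactly if $S$ agrees with the satisfaction relation. Therefore $\phi$ is satisfiable iff
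\[
\exists V\,\exists E\,\exists\lambda\,\exists S\,\exists v_I.\ \Sem'(V,E,v_I,\lambda,S)\wedge S(\phi,\Pi_\emptyset). \qedhere
\]
\end{proof}

\subparagraph*{Lower bound.}
To apply Lemma~\ref{lem:translation} to sentences with set variables, we only have to force $\Dom(T)=2^\nats$. For this we write $\mathbf{AG}(\mathbf{EX}\,p\wedge\mathbf{EX}\,\neg p)$ in HyperCTL*:
\[
\beta=\forall\pi.\ \G\big((\exists\pi'.\ \X p_{\pi'})\wedge(\exists\pi'.\ \X\neg p_{\pi'})\big).
\]

\begin{proposition}\label{prop:ctl-hard}
A relational sentence $\theta$ is solvable iff some transition system satisfies $\phi_\theta\wedge\beta$. Hence, HyperCTL* satisfiability is $\Sigma^2_1$-hard.
\end{proposition}

\begin{proof}
Let $\tsys\models\phi_\theta\wedge\beta$ and $T=\Tr(\tsys)$. By~\eqref{eq:flat}, $T\models\phi_\theta$, and in particular $T$ is nonempty. Call a vertex \emph{live} if it lies on a path from~$v_I$. Then $v_I$ is live, and $\beta$ gives every live vertex a live successor with~$p$ and a live successor without~$p$. For any $A\subseteq\nats$, we can therefore choose, one vertex at a time, a path from $v_I$ on which $p$ displays~$A$. So $\Dom(T)=2^\nats$, and $\theta$ is solvable by Lemma~\ref{lem:translation}.

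Conversely, fix an interpretation that makes $\theta$ true, and build $\tsys$ as follows.
\begin{itemize}
\item Take an initial vertex $v_I$ labelled $\emptyset$ and a vertex $w$ labelled $\{p\}$.
\item For each trace $t=t_{R,\bar A}$ from~\eqref{eq:tuple}, attach a ray $v_I\to v^t_1\to v^t_2\to\cdots$ of new vertices, where $v^t_n$ is labelled $t(n)$.
\item Add edges from every vertex to both $v_I$ and~$w$.
\end{itemize}
The last step ensures $\tsys\models\beta$. Let $T=\Tr(\tsys)$. The paths within $\{v_I,w\}$ show that $\Dom(T)=2^\nats$. A path from $v_I$ on which $R$ displays $\nats$ avoids $v_I$ and $w$ after position~$0$, so it follows one ray forever. Hence the traces $t\in T$ with $[R]_t=\nats$ are exactly the $t_{R,\bar A}$, and $R\mapsto R^T$ is the given interpretation. Now Lemma~\ref{lem:translation} yields $T\models\phi_\theta$, and \eqref{eq:flat} yields $\tsys\models\phi_\theta$. Hardness follows with Lemma~\ref{lem:normal}.
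\end{proof}

Propositions~\ref{prop:ctl-in} and~\ref{prop:ctl-hard} prove Theorem~\ref{thm:ctl}.

\begin{remark}
As in~\cite{FKTZ21}, we have allowed the empty set of traces and vertices without successors. Both theorems remain true if these are excluded. The models built for the lower bounds meet the stricter requirements. In Proposition~\ref{prop:small}, $W$ contains $w_0$, and we may add an operation that picks a successor of each vertex. In Propositions~\ref{prop:ltl-in} and~\ref{prop:ctl-in}, each requirement is one more conjunct.
\end{remark}

\section{Conclusion}
\label{sec:conc}

We have derived the $\Sigma^1_1$-completeness of HyperLTL satisfiability and the $\Sigma^2_1$-completeness of HyperCTL* satisfiability from one closure argument and one translation. The proof also locates the difference between the two logics. In the upper bounds, a witness depends on finitely many traces in HyperLTL, but on infinitely many vertices in HyperCTL*. In the lower bounds, HyperLTL can already guess arbitrary relations, and branching time is needed only to make every subset of $\nats$ available to its quantifiers.

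\begin{thebibliography}{99}

\bibitem{BCFHK22}
R.~Beutner, D.~Carral, B.~Finkbeiner, J.~Hofmann, and M.~Kr\"otzsch.
Deciding hyperproperties combined with functional specifications.
In \emph{LICS}, 2022. arXiv:2205.15138.

\bibitem{CFKMRS14}
M.~R. Clarkson, B.~Finkbeiner, M.~Koleini, K.~K. Micinski, M.~N. Rabe, and C.~S\'anchez.
Temporal logics for hyperproperties.
In \emph{POST}, 2014. arXiv:1401.4492.

\bibitem{CS10}
M.~R. Clarkson and F.~B. Schneider.
Hyperproperties.
\emph{Journal of Computer Security}, 18(6):1157--1210, 2010.

\bibitem{FH16}
B.~Finkbeiner and C.~Hahn.
Deciding hyperproperties.
In \emph{CONCUR}, 2016. arXiv:1606.07047.

\bibitem{FRS15}
B.~Finkbeiner, M.~N. Rabe, and C.~S\'anchez.
Algorithms for model checking HyperLTL and HyperCTL*.
In \emph{CAV}, 2015.

\bibitem{FZ17}
B.~Finkbeiner and M.~Zimmermann.
The first-order logic of hyperproperties.
In \emph{STACS}, 2017.

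\bibitem{FKTZ21}
M.~Fortin, L.~B. Kuijer, P.~Totzke, and M.~Zimmermann.
HyperLTL satisfiability is $\Sigma^1_1$-complete, HyperCTL* satisfiability is $\Sigma^2_1$-complete.
In \emph{MFCS}, 2021. arXiv:2105.04176.

\bibitem{FKTZ25}
M.~Fortin, L.~B. Kuijer, P.~Totzke, and M.~Zimmermann.
HyperLTL satisfiability is highly undecidable, HyperCTL* is even harder.
\emph{Logical Methods in Computer Science}, 21(1):3:1--3:39, 2025.

\bibitem{FRZ26}
H.~Frenkel, G.~Regaud, and M.~Zimmermann.
The complexity of second-order HyperLTL.
\emph{Logical Methods in Computer Science}, 22(1), 2026. arXiv:2311.15675.

\bibitem{Harel85}
D.~Harel.
Recurring dominoes: making the highly undecidable highly understandable.
\emph{Annals of Discrete Mathematics}, 24:51--72, 1985.

\bibitem{MZ20}
C.~Mascle and M.~Zimmermann.
The keys to decidable HyperLTL satisfiability: small models or very simple formulas.
In \emph{CSL}, 2020. arXiv:1907.05070.

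\bibitem{Mittal26}
B.~Mittal.
Satisfiability of depth-one HyperLTL.
arXiv:2612.18053, 2026.

\bibitem{RZ24}
G.~Regaud and M.~Zimmermann.
The complexity of HyperQPTL.
arXiv:2412.07341, 2024.

\bibitem{Rogers87}
H.~Rogers.
\emph{Theory of Recursive Functions and Effective Computability}.
MIT Press, 1987.

\bibitem{TV57}
A.~Tarski and R.~L. Vaught.
Arithmetical extensions of relational systems.
\emph{Compositio Mathematica}, 13:81--102, 1957.

\end{thebibliography}

\end{document}
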